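\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Integers with very many divisors in a dyadic interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y=\min(y,x/(2y))$. We determine, up to constant factors, how many $n\le x$ have at least $r$ divisors in $(y,2y]$, for all $r\le \exp\{(\log 4-\eps)\log Y/\log\log Y\}$. The constant $\log 4$ is optimal. No phase transition occurs at $r=(\log Y)^{\log 4-1}$, and once $r$ exceeds every fixed power of $\log Y$ we obtain an asymptotic formula.
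\end{abstract}

\maketitle

\section{Introduction}

Write $\tau(n;y,z)$ for the number of $d\mid n$ with $y<d\le z$, and put
\[
H_{\ge r}(x,y,z)=\#\{n\le x:\tau(n;y,z)\ge r\}.
\]
We study the case $z=2y$. Throughout, $100\le y\le x/100$ and
\[
Y=\min\Big(y,\frac{x}{2y}\Big),\qquad r=(\log Y)^\theta\ge1,\qquad
E(\theta)=\frac{1+\theta}{\log2}\log\Big(\frac{e\log 2}{1+\theta}\Big).
\]

Ford \cite{F1} found the order of $H_{\ge1}(x,y,z)$ for all $x,y,z$, and also treated each fixed $r$. Green and Sawhney \cite{GS} have since given an asymptotic formula for the permutation analogue of the case $r=1$. Uniformity in $r$ is due to Ford, Gabdullin and Pratt \cite[Theorem 1.1]{FGP}, who proved that for fixed $\delta>0$, large $Y$ and $0\le\theta\le\log4-1-\delta$,
\begin{equation}\label{main}
H_{\ge r}(x,y,2y)\asymp \frac{x\log(2r)}{(\log Y)^{1-E(\theta)}(\log\log Y)^{3/2}}.
\end{equation}
Their lower bound construction reaches larger $\theta$, but their upper bound does not, and they raise the possibility of a phase transition near $\theta=\log4-1$. We show that there is none.

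\begin{theorem}\label{thm1}
Fix $A>0$. If $Y$ is large in terms of $A$, then \eqref{main} holds for all $1\le r\le(\log Y)^A$, with implied constants depending only on $A$.
\end{theorem}

When $\theta\to\infty$ the answer takes a different form, and we express it through a saddle point. For $\alpha>1$, $\beta\ge0$ and $q>0$, let
\[
\sigma(n)=\sum_{d\mid n}d^{-\beta},\qquad
Z=Z(\alpha,\beta,q)=\sum_{n\ge1}\frac{\sigma(n)^q}{n^\alpha},\qquad
\av f=\frac1Z\sum_{n\ge1}\frac{f(n)\sigma(n)^q}{n^\alpha}.
\]
Let $\rho_n$ be the probability measure with mass $d^{-\beta}/\sigma(n)$ at $\log d$ for each $d\mid n$. Its mean $B(n)$ and its variance $v(n)$ are additive functions of $n$. Put
\[
V=\av v,\qquad D=\frac{\sqrt{2\pi V}}{\log 2}.
\]
The saddle point equations for $(\alpha,\beta,q)$ are
\begin{equation}\label{saddle}
\av{\log}=\log x,\qquad \av B=\log Y,\qquad \beta\log Y+\av{\log\sigma}=\log(rD).
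\end{equation}
Finally, define
\begin{gather*}
w=\Big(\alpha-1+\frac{q\beta}2\Big)q\log2,\qquad
W=2^q(\log2)^2\bigg(\int_w^\infty\frac{e^{-s}}s\,ds-\frac{e^{-w}}{1+w}\bigg),\\
\cI=\int_0^\infty\exp\bigg(-s-\frac{q(s-1)^2}{8(\alpha-1)^2V}\bigg)ds .
\end{gather*}

\begin{theorem}\label{thm2}
Fix $0<\eps<1$. Suppose that $\theta$ is large in terms of $\eps$ and that
\begin{equation}\label{range}
r\le\exp\Big\{(\log4-\eps)\frac{\log Y}{\log\log Y}\Big\}.
\end{equation}
Then \eqref{saddle} has a solution with $q\ge\log\theta$ and $w\le4/\eps$. For any such solution,
\[
H_{\ge r}(x,y,2y)=(1+o(1))\,\frac{x^\alpha Z\,\cI}{4\pi q\sqrt{VW}}\Big(\frac{Y^\beta}{rD}\Big)^q
\]
as $\theta\to\infty$, uniformly in $x,y,r$. Here $V\asymp_\eps2^{-q}\log^2Y$, $W\asymp_\eps\log r$ and $\cI\asymp\min\big(1,(\alpha-1)\sqrt{V/q}\big)$.
\end{theorem}

Together, the two theorems give the order of $H_{\ge r}(x,y,2y)$ for every $r\ge1$ satisfying \eqref{range}. The constant $\log4$ cannot be increased. Indeed, $\tau(n)\le\exp\{(\log2+o(1))\log x/\log\log x\}$ for $n\le x$ by Wigert's theorem, so for $y=\sqrt x$ the count vanishes if $\log4-\eps$ is replaced by $\log4+\eps$. Part (b) of the next result shows that \eqref{main} itself cannot be extended beyond the range of Theorem \ref{thm1}.

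\begin{cor}\label{cor}
Assume \eqref{range} and let $\theta\to\infty$.
\begin{enumerate}
\item[(a)] We have $H_{\ge r}(x,y,2y)=x\,r^{-(1+o(1))\log\theta/\log2}$.
\item[(b)] If $\theta\le(\log Y)^{1/3}$, the ratio of the left side of \eqref{main} to the right side tends to $0$.
\end{enumerate}
\end{cor}

If $y$ is far from $\sqrt x$, still larger values of $\tau(n;y,2y)$ occur, although these never exceed $Y+1$. For such $r$ we do not find the order of magnitude, but only a logarithmic estimate.

\begin{theorem}\label{thm3}
Fix $0<\eps<1$, let $Y\to\infty$, and suppose that
\[
\exp\Big\{(\log4-o(1))\frac{\log Y}{\log\log Y}\Big\}\le r\le Y^{1-\eps}.
\]
Let $z$ be the least prime for which $\min_{\beta\ge0}Y^\beta\prod_{p\le z}(1+p^{-\beta})\ge r$. Then $H_{\ge r}(x,y,2y)\le xe^{-(1+o(1))z}$, with equality if $x\ge e^{(1+\eps)z}$.
\end{theorem}

Large values of the unrestricted function $\tau(n)$ are studied in \cite{BNPT,No}. Our proof of Theorem \ref{thm1} combines a local-to-global reduction in the spirit of \cite{F1} with the moment recursion of Maier and Tenenbaum \cite{MT} for Hooley's $\Delta$-function; see also \cite{Divisors} and the recent forms of this recursion in \cite{KT,BT}. Theorem \ref{thm2} is modelled on the saddle point analysis of integers with $k$ prime factors by Hildebrand and Tenenbaum \cite{HT}. A Gaussian law for divisors, of which we need a local version, was proved for friable integers by Drappeau and Tenenbaum \cite{DT}.

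\subsection{Heuristic argument}
An integer with $k$ prime factors up to $2Y$ should have about $2^k/\log Y$ divisors in $(y,2y]$. As in \cite{FGP}, the critical value is therefore $k\approx\lambda\log\log Y$, where $\lambda=(1+\theta)/\log2$. Lowering $k$ by one multiplies the number of integers by about $\lambda$, and divides the $m$-th moment of $\tau(n;y,2y)$ by $2^m$. The first moment thus disposes of small $k$ only when $\lambda<2$, that is, when $\theta<\log4-1$. For larger $\lambda$ we take a real $m$ with $2^m>\lambda$. The $m$-th moment has its expected size if $\lambda(1-2^{1-m})>m-1$, and these two conditions are compatible for every $\theta>0$.

When $\lambda$ is large, the relevant integers have many prime factors at each scale, and $\rho_n$ is nearly Gaussian. If $B(n)$ is close to $\log Y$, then $\tau(n;y,2y)\approx Y^\beta\sigma(n)/D$. Rankin's method bounds the number of $n\le x$ with $Y^\beta\sigma(n)\ge rD$ by $x^\alpha Z\,(Y^\beta/rD)^q$, and the equations \eqref{saddle} optimize this bound. The other factors in Theorem \ref{thm2} come from a local limit theorem.

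\subsection{Notation}
We abbreviate $L=\log Y$, $H=H_{\ge r}(x,y,2y)$ and $N(n)=\tau(n;y,2y)$. The letter $p$ is reserved for primes, and $c$ denotes a positive constant which may change from line to line. The functions $\tau$, $\omega$ and $\Lambda$ have their usual meanings, and $\omega_Y(n)$ counts the primes $p\le2Y$ dividing $n$. The least prime factor of $n$ is $P^-(n)$, with $P^-(1)=\infty$. The set of squarefree integers with all prime factors at most $z$ is $\sP(z)$. Finally, $\|u\|$ is the distance from $u$ to $2\pi\mathbb Z$.

\subsection{The primary reduction}
Theorem \ref{thm1} rests on the following moment estimates.

\begin{prop}\label{prop}
Fix $m>1$ and a compact interval of numbers $\lambda$ satisfying
\begin{equation}\label{super}
\lambda(1-2^{1-m})>m-1 .
\end{equation}
Put $K_k=xL^{\lambda-1}\lambda^{-k}(\log L)^{-1/2}$. For large $Y$, the following hold uniformly for $\lambda$ in this interval.
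\begin{enumerate}
\item[(a)] For all $k\ge0$,
\[
\ssum{x/\sqrt Y<n\le x\\ \omega_Y(n)=k}1\ll K_k,\qquad
\ssum{x/\sqrt Y<n\le x\\ \omega_Y(n)=k}N(n)^m\ll\Big(\frac{2^k}L\Big)^mK_k .
\]
\item[(b)] For $|k-\lambda\log L|\le\sqrt{\log L}$,
\[
\ssum{3x/4<n\le x\\ \omega_Y(n)\in\{k+1,k+2\}}N(n)\gg\frac{2^k}LK_k .
\]
\end{enumerate}
\end{prop}

Sections \ref{sec:ded} and \ref{sec:prop} deal with Theorem \ref{thm1}. Theorem \ref{thm2} and its corollary occupy Sections \ref{sec:saddle}--\ref{sec:thm2}, and Theorem \ref{thm3} is proved in Section \ref{sec:thm3}.

\section{Preliminaries}

Put $Y_n=Y$ and $I_n=(Y,2Y]$ if $Y=y$. Otherwise put $Y_n=Yn/x$ and $I_n=[Y_n,2Y_n)$. By the symmetry $d\mapsto n/d$, in both cases $N(n)$ is the number of divisors of $n$ in $I_n$. We have $Y_n\le Y$ for $n\le x$, and $I_n\supset(Y,3Y/2]$ for $3x/4<n\le x$.

We use the Prime Number Theorem in the form
\begin{equation}\label{PNT}
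\sum_{p\le z}\frac1p=\log\log z+\text{const}+O\big((\log z)^{-10}\big).
\end{equation}
We also use the sieve bounds \cite[Chapter III.6]{Ten}, valid for large $z$,
\begin{align}
\#\{1<b\le u:P^-(b)>z\}&\ll u/\log z\qquad(u\ge1),\label{sieve-up}\\
\#\{3u/4<b\le u:P^-(b)>z\}&\gg u/\log z\qquad(u\ge2z).\label{sieve-low}
\end{align}

Let $F$ be the indicator function of a bounded interval, and let $T\ge1$. Selberg's construction \cite{Va} gives continuous integrable functions $F^\pm$ with
\begin{equation}\label{selberg}
F^-\le F\le F^+,\qquad \operatorname{supp}\widehat{F^\pm}\subset[-T,T],\qquad \int(F^+-F^-)\ll 1/T .
\end{equation}
By superposition, the same holds for $F(u)=e^{-u}\one_{u\ge0}$. We shall also need Esseen's inequality, which follows by using the majorants. It states that a probability measure on $\RR$ or $\RR^2$ with characteristic function $\varphi$ gives each unit cube mass $\ll\int|\varphi|$, where the integral is over $[-1,1]$ or $[-1,1]^2$.

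Now define
\[
f_a(u)=\frac{\#\{d\mid a:u<\log d\le u+1\}}{\tau(a)},\qquad G_m(a)=\int_\RR f_a(u)^m\,du .
\]
Each $f_a$ is a probability density. If $(a,b)=1$, then $f_{ab}$ is an average of translates of $f_a$, so $G_m(ab)\le G_m(a)$ for $m\ge1$.

\begin{lem}\label{lem:G}
Fix $m,\lambda>0$, and assume \eqref{super} if $m>1$. For $\frac12\le t\le2L$,
\[
S_m(t):=\sum_{a\in\sP(e^t)}\frac{\lambda^{\omega(a)}G_m(a)}{a^{1-1/L}}\ll_{m,\lambda} t^{\lambda+1-m}.
\]
\end{lem}

\begin{proof}
We use induction on $\lceil m\rceil$. If $m\le1$, H\"older's inequality gives $G_m(a)\le(1+\log a)^{1-m}\ll t^{1-m}a^{1/t}$, and the claim follows from Mertens' estimates.

Let $m>1$. Since $(1-2^{-s})/s$ is decreasing, the hypothesis also holds for $m-1$. For $\xi,\xi'\ge0$ we have
\[
(\xi+\xi')^m\le\xi^m+\xi'^m+m2^{m-1}(\xi^{m-1}\xi'+\xi\xi'^{m-1}).
\]
If $p\nmid b$, then $f_{bp}(u)=\frac12f_b(u)+\frac12f_b(u-\log p)$. Hence
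\begin{gather*}
G_m(bp)\le2^{1-m}G_m(b)+m\,R(b,p),\\
R(b,p):=\int_\RR f_b(u)^{m-1}\big(f_b(u-\log p)+f_b(u+\log p)\big)\,du .
\end{gather*}
Iterating, for $p_1<\dots<p_k$ we obtain
\begin{equation}\label{unfold}
G_m(p_1\cdots p_k)\le2^{(1-m)k}+m\sum_{j=1}^k2^{(1-m)(k-j)}R(p_1\cdots p_{j-1},p_j).
\end{equation}
The sum of $1/p$ over those $p$ with $\log p$ in both $(U/2,U]$ and a given unit interval is $O(1/U)$. Treating each divisor of $b$ separately, we find that
\[
\sum_{U/2<\log p\le U}\frac{R(b,p)}p\ll\frac{G_{m-1}(b)}U .
\]
Put $\gamma=\lambda2^{1-m}$ and insert \eqref{unfold} into $S_m(t)$. Group the terms according to the value $U=t2^{-i}\ge\log2$ with $U/2<\log p_j\le U$. The sum over the primes after $p_j$ is $\ll(t/U)^\gamma$. Therefore
\[
S_m(t)\ll t^\gamma+\sum_U\Big(\frac tU\Big)^\gamma\frac{S_{m-1}(U)}U
\ll t^\gamma+\sum_U\Big(\frac tU\Big)^\gamma U^{\lambda+1-m}.
\]
Condition \eqref{super} says that $\gamma<\lambda+1-m$, and the lemma follows.
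\end{proof}

\section{Deducing Theorem \ref{thm1} from Proposition \ref{prop}}\label{sec:ded}

For $\theta\le1/3$ we quote \eqref{main} from \cite{FGP}; this is our only use of that paper. Let $1/3\le\theta\le A$ and $\lambda=(1+\theta)/\log2$.

There is an $m>1$ with $2^m>\lambda$ that satisfies \eqref{super}. If $\lambda\le2$, any $m$ slightly larger than $1$ will do, because $\lambda\log2>1$. If $\lambda>2$, then \eqref{super} holds at $m=\log\lambda/\log2$, since $2^m>m+1$, and we increase $m$ slightly. Both conditions are open. By compactness, we may assume that $m$ is fixed and that they hold on a fixed compact interval containing $\lambda$.

Let $k_0=\lfloor\lambda\log L\rfloor$. Then $2^{k_0}\asymp rL$. As $E(\theta)=\lambda-\lambda\log\lambda$, the right side of \eqref{main} has order $K_{k_0}$.

For the upper bound, the integers $n\le x/\sqrt Y$ are negligible. We apply the first estimate of Proposition \ref{prop}(a) when $k>k_0$, and the second when $k\le k_0$. This gives
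\[
H\ll K_{k_0}\bigg(\sum_{k>k_0}\lambda^{k_0-k}+\sum_{k\le k_0}\Big(\frac\lambda{2^m}\Big)^{k_0-k}\bigg)\ll K_{k_0}.
\]

For the lower bound, let $k$ be as in Proposition \ref{prop}(b). By part (a), there is a $c>0$, independent of $k$, such that the terms with $N(n)<c2^k/L$ contribute at most half of the sum in (b). By H\"older's inequality and the moment bound in (a), the remaining terms number $\gg K_k$. Taking $k-k_0$ to be a large constant makes $c2^k/L\ge r$. Thus $H\gg K_{k_0}$. \qed

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

\subsection{Upper bounds}
Let $\sS$ be the set of integers with all prime factors at most $2Y$, and let $a^\flat$ be the largest divisor of $a$ in $\sS$. By Mertens' estimates, for any $F\ge0$,
\begin{equation}\label{flat}
\sum_{a\le x}\frac{F(a^\flat)}a\ll\frac{\log x}L\sum_{a\in\sS}\frac{F(a)}a .
\end{equation}
Also, for $\mu\asymp1$ and all $j\ge0$,
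\begin{equation}\label{poisson}
\mu^j\ssum{a\in\sS\\ \omega(a)=j}\frac1{a^{1-1/L}}\le\frac{(\mu\log L+O(1))^j}{j!}\ll\frac{L^\mu}{\sqrt{\log L}} .
\end{equation}

For $x/\sqrt Y<n\le x$ we have $\log x\ll\sum_{ab=n}\Lambda(b)$. If $\omega_Y(n)=k$, then $\omega_Y(a)\in\{k-1,k\}$ in each nonzero term. Summing over $b\le x/a$ by Chebyshev's bound, and then using \eqref{flat} and \eqref{poisson}, we get the first estimate in (a).

For the second, consider $X/2<n\le X$, where $X=x2^{-i}>x/\sqrt Y$. Put $U=y$ if $Y=y$, and $U=X/(4y)$ otherwise. Every divisor $d\in I_n$ of $n$ satisfies
\[
U\le d\le4U,\qquad d\le2Y,\qquad\log d\gg L,\qquad\log(n/d)\gg\log x .
\]
Let $T(a,u)$ be the number of divisors of $a$ in $[u,4u]$. Expanding $\log d=\sum_{b\mid d}\Lambda(b)$ and $\log(n/d)=\sum_{b'\mid n/d}\Lambda(b')$ gives
\[
N(n)\ll\frac1{L\log x}\ssum{abb'=n\\ b\le2Y}\Lambda(b)\Lambda(b')\,T(a^\flat,U/b).
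\]
The weights $\Lambda(b)\Lambda(b')/(L\log x)$ sum to at most $L^{-1}\sum_{\ell\mid n,\,\ell\le2Y}\Lambda(\ell)$. For each factorization that occurs, this quantity is at most $L^{-1}\log a^\flat+O(1)$, so its $(m-1)$-th power is $\ll(a^\flat)^{1/L}$. By H\"older's inequality,
\[
N(n)^m\ll\frac1{L\log x}\ssum{abb'=n\\ b\le2Y}\Lambda(b)\Lambda(b')\,(a^\flat)^{1/L}\,T(a^\flat,U/b)^m .
\]
The sum of $\Lambda(b')$ over $b'\le X/(ab)$ is $\ll X/(ab)$. Splitting the range of $\log b$ into unit intervals, we also have
\[
\sum_b\frac{\Lambda(b)}bT(a,U/b)^m\ll\tau(a)^mG_m(a).
\]
Sum over $X$ and apply \eqref{flat}. It follows that
\begin{equation}\label{global}
\ssum{x/\sqrt Y<n\le x\\ \omega_Y(n)=k}N(n)^m\ll\frac x{L^2}\ssum{a\in\sS\\ k-2\le\omega(a)\le k}\frac{\tau(a)^mG_m(a)}{a^{1-1/L}} .
\end{equation}

Write $\lambda=\lambda_1+\lambda_2$, where $\lambda_1$ is fixed and satisfies \eqref{super}, and $\lambda_2\asymp1$. Let $a_0$ be the squarefull part of $a$. Then $\tau(a)\le2^k\tau(a_0)$ and
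\[
\lambda^k\asymp\lambda^{\omega(a)}=\lambda^{\omega(a_0)}\sum_{a_1a_2=a/a_0}\lambda_1^{\omega(a_1)}\lambda_2^{\omega(a_2)} .
\]
In each term we use $G_m(a)\le G_m(a_1)$. Given $a_0$ and $a_1$, there are at most three values of $\omega(a_2)$, so we may sum over $a_2$ by \eqref{poisson}. We then sum over $a_1$ by Lemma \ref{lem:G}. Thus the sum on the right of \eqref{global} is
\[
\ll\frac{2^{mk}}{\lambda^k}\cdot\frac{L^{\lambda_2}}{\sqrt{\log L}}\cdot L^{\lambda_1+1-m}\sum_{a_0\text{ squarefull}}\frac{\lambda^{\omega(a_0)}\tau(a_0)^m}{a_0^{3/4}} .
\]
The last series converges, and (a) follows.

\subsection{Lower bound}
Let $\mathcal A$ be the set of squarefree $a\le Y^{1/10}$ with $\omega(a)=k$. Choose $k$ primes independently from $(1/c,Y^c]$, with probabilities proportional to $1/p$. The chance of a repetition is $O(c)$, and the logarithm of their product has mean $O(cL)$. For small $c$, the product therefore lies in $\mathcal A$ with probability at least $1/2$. By Stirling's formula,
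\[
\sum_{a\in\mathcal A}\frac1a\gg\frac{(\log L)^k}{k!}\asymp\frac{L^\lambda}{\lambda^k\sqrt{\log L}} .
\]
Take $a\in\mathcal A$, a divisor $d\mid a$, and a prime $p$ with $Y<dp\le3Y/2$. Then $u:=x/(ap)\ge Y^{9/10}$. Take $b\in(3u/4,u]$, with $P^-(b)>2Y$ if $u\ge4Y$, and with $b$ prime otherwise. By \eqref{sieve-low} or the Prime Number Theorem, there are $\gg u/L$ choices for $b$.

The integer $n=apb$ occurs in the sum in (b), and $dp\in I_n$. Moreover, the pair $(n,dp)$ determines $a,d,p$ and $b$, because $a$ is the part of $n$ composed of primes up to $Y^{1/10}$. For given $d$ we have $\sum1/p\gg1/L$. Hence the sum in (b) is $\gg xL^{-2}2^k\sum_{a\in\mathcal A}1/a$, as required. \qed

\section{The saddle point}\label{sec:saddle}

In Sections \ref{sec:saddle}--\ref{sec:thm2} we write
\[
\eta=\alpha-1,\qquad\lambda=2^q,\qquad\kappa=\eta+q\beta/2,\qquad\text{so that }w=\kappa\log\lambda .
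\]
We assume that $w\le4/\eps$ and that $q$ is large. Implied constants may depend on $\eps$, and the symbols $o$ and $\sim$ refer to $q\to\infty$. Note that
\[
\kappa\ll1/q,\qquad\beta\le2\kappa/q\ll q^{-2},\qquad\eta+\beta\ge\kappa/q .
\]
Put
\[
P=\exp(q^5/\kappa),\qquad J=\Big\lceil\frac{\log(2+1/w)}{\log2}\Big\rceil,\qquad\Gamma_j=\int_w^\infty s^{j-1}e^{-s}\,ds .
\]
Then $\Gamma_0\asymp J$, $\Gamma_1=e^{-w}$ and $\Gamma_2=(1+w)e^{-w}$. The Cauchy--Schwarz inequality gives $\Gamma_1^2<\Gamma_0\Gamma_2$. Since $\Gamma_0\to\infty$ as $w\to0$, we deduce by continuity that
\begin{equation}\label{W}
W=\lambda(\log2)^2\big(\Gamma_0-\Gamma_1^2/\Gamma_2\big)\asymp\lambda J .
\end{equation}

Factor $n=n_1n_2$, where $n_1$ is composed of the primes $p\le P$ and $P^-(n_2)>P$. We make $n$ a random integer by giving it probability $\sigma(n_1)^qn^{-\alpha}/Z_P$, where $Z_P$ is the normalizing constant. The exponents $\nu_p$ of the primes in $n$ are then independent. We write $\pi_p(\nu)=\PP(\nu_p=\nu)$. For $m\ge1$, define the nonnegative multiplicative function $g_m$ by $\sigma(n)^m=\sum_{b\mid n}g_m(b)$.

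\begin{lem}\label{lem:means}
\begin{enumerate}
\item[(a)] For $1\le m\le4q$,
\begin{equation}\label{gm}
\sum_{b>1,\ P^-(b)>P}g_m(b)b^{-\alpha}\ll e^{-q^3}.
\end{equation}
We have $Z\sim Z_P$ and $\EE\log n_2=1/\eta+O(\log P)$. Each of
\begin{gather*}
\av{\log\sigma}-\EE\log\sigma(n_1),\qquad\kappa\big(\av B-\EE B(n_1)\big),\\
\kappa^2\big(V-\EE v(n_1)\big),\qquad\kappa\big(\av\log-\EE\log n\big)
\end{gather*}
is $O(e^{-q^3})$.
\item[(b)] For fixed $j\ge1$ we have $\sum_{p\le P}\EE(\nu_p\log p)^j\ll\lambda\kappa^{-j}$ and $\sum_{p\le P}\EE\nu_p^j\ll\lambda J$. Moreover,
\begin{gather*}
\av{\log\sigma}\sim\lambda\Gamma_0\log2,\qquad\av B\sim\frac{\lambda\Gamma_1}{2\kappa},\qquad V\sim\frac{\lambda\Gamma_2}{4\kappa^2},\\
\operatorname{Var}\log\sigma(n_1)\sim\lambda\Gamma_0(\log2)^2,\qquad\operatorname{Var}\log n_1\sim4V,\\
\operatorname{Cov}\big(\log n_1,\log\sigma(n_1)\big)\sim\lambda\Gamma_1\kappa^{-1}\log2 .
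\end{gather*}
\item[(c)] We have $0\le\log(Z/\zeta(\alpha))\le(\lambda-1)\log(1/\kappa)+O(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $(\eta+\beta)\log P\ge q^4$, for $j=0,1,2$ we have
\[
\sum_{p>P}p^{-\alpha-\beta}(\log p)^j\ll e^{-q^4/2}\kappa^{-j}.
\]
As $g_m(p^\nu)\le m2^{m\nu}p^{-\nu\beta}$, this gives \eqref{gm}. It also gives the claims about $Z$ and $\av\log$, because $Z/Z_P=\sum_{P^-(b)>P}g_q(b)b^{-\alpha}$. The other three differences come only from the primes $p>P$. For these we use $\sigma(p^\nu)^q\le\lambda^\nu$, together with the fact that $\log\sigma$, $B$ and $v$ are at most $\nu p^{-\beta}(\nu\log p)^j$ at $p^\nu$, with $j=0,1,2$ respectively. Finally, $\EE\log n_2=-\zeta'(\alpha)/\zeta(\alpha)+O(\log P)$.

(b) Let $p\le P$. Since $\sigma(p^\nu)/\sigma(p^{\nu-1})\le1+1/\nu$, we have
\begin{equation}\label{ratio}
\pi_p(\nu)/\pi_p(\nu-1)\le(1+1/\nu)^q/p .
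\end{equation}
Put $R=(3/2)^q$. For $p>2R$ and $\nu\ge2$, this gives $\pi_p(\nu)\le\min(1,\lambda/p)(R/p)^{\nu-1}$. For $p\le2R$, the ratio in \eqref{ratio} is at most $p^{-1/2}$ once $\nu\log p\ge2q$. Hence
\[
\sum_{p\le P}\EE\big[(\nu_p\log p)^j\one_{\nu_p\ge2}\big]\ll Rq^j\ll\lambda^{0.6},
\]
so higher prime powers are negligible. Next, $\pi_p(1)/\pi_p(0)=\lambda_p/p$, where
\begin{equation}\label{lambdap}
\lambda_p=\lambda p^{-\kappa}\cosh^q(\tfrac12\beta\log p)\le\lambda p^{-\kappa/2}+\lambda^{1/2}.
\end{equation}
To check the inequality, treat $\beta\log p\le1$ and $\beta\log p>1$ separately, using $1+1/e<\sqrt2$ in the second case.

Fix $j\ge0$ and consider $\sum_{p\le P}\pi_p(1)(\log p)^j$. The primes $p\le\lambda e^{\sqrt q}$ contribute $O(\lambda q^{j-1/2})$. Those with $\kappa\log p>q^{1/4}$ contribute $o(\lambda\kappa^{-j})$. Here we use \eqref{lambdap}, noting that the term $\lambda^{1/2}$ is multiplied by at most $O(q^{5j+1}\kappa^{-j})$. For the remaining primes we have $\pi_p(0)\sim1$, $\pi_p(1)\sim\lambda p^{-1-\kappa}$ and $\beta\log p=o(1)$, and therefore
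\[
\log\sigma(p)\sim\log2,\qquad B(p)\sim\tfrac12\log p,\qquad v(p)\sim\tfrac14\log^2p .
\]
By \eqref{PNT}, their contribution is $\sim\lambda\kappa^{-j}\Gamma_j$. All the estimates in (b) now follow, since at $p^\nu$ the functions $\log\sigma$, $B$, $v$ are at most $\nu$, $\nu\log p$, $(\nu\log p)^2$. In the variances and the covariance, the products of means are negligible because $\pi_p(0)\sim1$ for the primes that matter.

(c) We have $Z/\zeta(\alpha)=\prod_p\big(1+\sum_{\nu\ge1}g_q(p^\nu)p^{-\nu\alpha}\big)$. A factor is at most $e^{O(q\log q)}$ if $p\le2R$, and at most $1+2\lambda/p$ if $2R<p\le\lambda$. These primes contribute $O(\lambda)$ to the logarithm. For $\lambda<p\le P$, the factor is at most $1+\min(\lambda-1,\lambda_p)/p+O(\lambda R/p^2)$. Use the bound $\lambda-1$ when $\log p\le1/\kappa$, and \eqref{lambdap} otherwise. The primes $p>P$ are covered by (a).
\end{proof}

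\begin{lem}\label{lem:exist}
Under the hypotheses of Theorem \ref{thm2}, the system \eqref{saddle} has a solution with $q\ge\log\theta$ and $w\le4/\eps$. Every such solution satisfies
\[
\kappa\asymp\lambda/L,\qquad V\asymp L^2/\lambda,\qquad W\asymp\lambda J\asymp\log r .
\]
\end{lem}

\begin{proof}
We use coordinates $(\xi,w,s)$ in the box
\[
|\xi-1|\le\eps/4,\qquad\sqrt\theta/L\le w\le4/\eps,\qquad s_0\le s\le1,
\]
where $s_0>0$ is small in terms of all the other parameters. They determine $\alpha,\beta,q$ through
\[
\lambda\log\lambda=2\xi Lwe^w,\qquad\kappa=w/\log\lambda,\qquad\eta=s\kappa .
\]
On the box $\lambda\log\lambda\ge\sqrt\theta$, so Lemma \ref{lem:means} applies. We examine three continuous functions.

First, $\av B=(\xi+o(1))L$. So $\av B-L$ has opposite signs on the two faces $\xi=1\pm\eps/4$.

Second, consider $\beta L+\av{\log\sigma}-\log(rD)$. Here $\beta L\ll\lambda/q$ and $0\le\log D\ll\log L$. On the face $w=\sqrt\theta/L$ we have $\av{\log\sigma}\ll\lambda J\ll\sqrt\theta\log L$, so the function is negative. On the face $w=4/\eps$ we have $\log\lambda\sim\log L$. Since $\Gamma_0>e^{-w}/(1+w)$, on this face
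\[
\av{\log\sigma}\ge(1+o(1))\frac{\xi w\log4}{1+w}\cdot\frac L{\log L}\ge\Big(\log4-\frac{3\eps}4\Big)\frac L{\log L}.
\]
By \eqref{range}, the function is positive there.

Third, consider $\av\log-2\av B-\log(x/Y^2)$. If $s=1$, then $\beta=0$ and $2B(n)=\log n$, so the function is negative because $x\ge2Y^2$. It is positive at $s=s_0$, since $\av\log\to\infty$ as $\eta\to0$ while $\av B\ll L$.

By the Poincar\'e--Miranda theorem \cite{Ku}, three continuous functions with these sign changes on a box have a common zero. This zero solves \eqref{saddle}. There $\theta\log L=\log r\ll\lambda J\ll\lambda\log L$, whence $q\ge\log\theta$.

For any solution as in the statement, $\av B=L$ gives $\kappa\asymp\lambda/L$, and so $V\asymp L^2/\lambda$. Also $\log D\ll\log L=o(\log r)$ and $\beta L=o(\lambda)$. Thus $\log r\sim\av{\log\sigma}\asymp\lambda J$.
\end{proof}

\section{Local limit theorems}

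Fix a solution as in Lemma \ref{lem:exist}, and define
\begin{gather*}
X=\log(n/x),\qquad X_1=\log n_1-\EE\log n_1,\qquad X_2=X-X_1,\\
C=\log\sigma(n_1)-\av{\log\sigma}.
\end{gather*}
The variable $X_2$ depends only on $n_2$.

\subsection{Sums over primes}
Let $\mathcal U=\{2^j\log\lambda:1\le j\le J\}$. Its largest element $U^*$ satisfies $U^*\asymp1/\kappa$. Call $p$ a \emph{core prime} if $U<\log p\le2U$ for some $U\in\mathcal U$. Core primes lie in $(\lambda^2,P]$, and they satisfy $\pi_p(0)\asymp1$ and $\pi_p(1)\asymp\lambda/p$. Put
\[
S(t)=\sum_{U\in\mathcal U}\min(1,t^2U^2).
\]

\begin{lem}\label{lem:primes}
For $|t|\le q^3$ and real $s$,
\begin{equation}\label{core}
\sum_{p\text{ core}}\frac{\|t\log p+s\|^2}p\gg S(t)+J\|s\|^2 .
\end{equation}
For $M\ge q$ and $t_0\ge0$,
\begin{equation}\label{intS}
\int_{t_0\le|t|\le q^3}e^{-MS(t)}\,dt\ll\frac\kappa{\sqrt M}\,e^{-MS(t_0)/2}.
\end{equation}
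\end{lem}

\begin{proof}
For each $U\in\mathcal U$, we have $\|tu+s\|\gg\min(1,|t|U+\|s\|)$ on a union of subintervals of $(U,2U]$, each of length $\gg q^{-3}$ and of total length $\gg U$. If $|t|U\ge20$, this follows from periodicity. If $\|s\|\ge4|t|U$, the inequality holds on all of $(U,2U]$. In the remaining case, $\|tu+s\|\gg|t|U$ on a subinterval of length $\gg U$. Since $U\gg q$, \eqref{PNT} shows that $\sum1/p\gg1$ over the primes with $\log p$ in this union. Summing over $U$ gives \eqref{core}.

As $S(t)$ increases with $|t|$, it suffices for \eqref{intS} to bound the integral of $e^{-MS(t)/2}$ over $|t|\le q^3$ by $O(\kappa/\sqrt M)$. For $|t|U^*\le1$ we have $S(t)\ge(tU^*)^2$. For $2^i\le|t|U^*\le2^{i+1}$ with $0\le i<J$, we have $S(t)\ge i+1$. For larger $|t|$ we have $S(t)=J$, and $q^3e^{-MJ/2}\le q^3e^{-M/4}2^{-J}\ll\kappa q^4e^{-M/4}$. Each range makes an acceptable contribution.
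\end{proof}

Let $\varphi(t,s)=\EE e^{itX_1+isC}$ and $t'=t-s\beta/2$. This is a product over $p\le P$. The factor at $p$ has modulus at most $1-c\,\pi_p(\nu)\pi_p(\nu-1)\|\phi_\nu\|^2$ for each $\nu\ge1$, where
\[
\phi_\nu=t\log p+s\log\big(\sigma(p^\nu)/\sigma(p^{\nu-1})\big).
\]
In particular $\phi_1=t'\log p+s\log2+O(|s|\beta^2\log^2p)$. The sum of $(\beta\log p)^4/p$ over core primes is $O(q^{-4})$. So for $|t'|\le q^3$, \eqref{core} gives
\begin{equation}\label{phase}
\sum_{p\text{ core}}\frac{\|\phi_1\|^2}p\ge c\big(S(t')+J\|s\log2\|^2\big)-O(s^2q^{-4}).
\end{equation}
For $|s|\le1$ the error term may be absorbed, and hence
\begin{equation}\label{decay}
|\varphi(t,s)|\ll\exp\{-c\lambda(S(t')+Js^2)\}\qquad(|s|\le1,\ |t'|\le q^3).
\end{equation}

\subsection{The distribution of $(X_1,C)$}

\begin{lem}\label{lem:LLT}
Let $F(u)=e^{-u}\one_{u\ge0}$. Uniformly for $|a|\le q^{-0.4}\sqrt V$ and $|b|\le1$,
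\[
\EE\,F\big(\alpha(a-X_1)\big)F\big(q(C-b)\big)\sim\frac1{4\pi q\sqrt{VW}} .
\]
\end{lem}

\begin{proof}
Fix $T\ge1$ and take $F^\pm$ from \eqref{selberg}. Then $F(u)F(u')$ lies between
\[
F^-(u)F^+(u')+F^+(u)F^-(u')-F^+(u)F^+(u')\quad\text{and}\quad F^+(u)F^+(u').
\]
As $T$ is arbitrary, it suffices to prove that for $F_1,F_2\in\{F^+,F^-\}$,
\begin{equation}\label{smoothLLT}
\EE\,F_1\big(\alpha(a-X_1)\big)F_2\big(q(C-b)\big)=\frac{\int F_1\int F_2+o(1)}{4\pi q\sqrt{VW}} .
\end{equation}
In the rest of this proof, constants may depend on $T$. By Fourier inversion, the left side is
\[
\frac1{4\pi^2\alpha q}\iint\widehat{F_1}(-t/\alpha)\widehat{F_2}(s/q)e^{-ita-isb}\varphi(t,s)\,dt\,ds,
\]
and the integrand vanishes unless $|t|\le2T$ and $|s|\le Tq$.

Consider first the box $|t|\le\lambda^{1/10}/\sqrt V$, $|s|\le\lambda^{1/10}/\sqrt W$. The third moment bounds in Lemma \ref{lem:means}(b) and Taylor's formula give
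\[
\varphi(t,s)=\exp\big\{-\tfrac12\operatorname{Var}(tX_1+sC)+O(\lambda^{-1/5})\big\}.
\]
The covariance matrix of $(X_1,C)$ has diagonal entries $\asymp V$ and $\asymp W$, and its determinant is $\sim4VW$ by \eqref{W}. Since $a=o(\sqrt V)$, $b=o(\sqrt W)$ and $\alpha\sim1$, this box yields the right side of \eqref{smoothLLT}. It remains to show that the integral of $|\varphi|$ over the rest of the region is $o(1/\sqrt{VW})$. Note that $1/\sqrt{VW}\asymp\kappa/(\lambda\sqrt J)$.

If $|s|\le1$ and $(t,s)$ is outside the box, then $\lambda(S(t')+Js^2)\gg\lambda^{1/5}$. The required bound for this part follows from \eqref{decay} and \eqref{intS}.

Now let $1<|s|\le Tq$. The core primes contribute at most $\exp(-q^{3/2}\sum\|\phi_1\|^2/p)$ to $|\varphi|$. By \eqref{phase}, this is $\ll\exp\{-q(S(t')+J\|s\log2\|^2)\}$, whose integral is $\ll q\kappa/\sqrt J$. It is therefore enough to show that the primes $p\le\lambda$ contribute a factor at most $\lambda^{-2}$. Here we exploit high powers of small primes.

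Let $\nu=\lceil\sqrt{|s|}\,\rceil\ll\sqrt q$ and $M=(1+1/\nu)^q$. Consider the primes $c_1M/2<p\le c_1M$, where $c_1$ is a small constant. For these, $h:=\frac12\beta\log p\ll1/(q\nu)$. The function $\psi(u)=\log(\sinh u/u)$ satisfies $\psi'(0)=0$ and $0\le\psi''\le1/3$, and
\begin{equation}\label{sinh}
\log\sigma(p^j)=\log(j+1)-jh+\psi((j+1)h)-\psi(h).
\end{equation}
Taking a second difference, we get
\[
|\phi_\nu-\phi_{\nu+1}|=|s|\log\Big(1+\frac1{\nu(\nu+2)}\Big)+O(q^{-2})\in[c,2].
\]
Thus $\max(\|\phi_\nu\|,\|\phi_{\nu+1}\|)\gg1$, whatever the value of $t$.

By \eqref{sinh} and $p^\kappa\asymp1$, we have $\pi_p(j)/\pi_p(j-1)\asymp(1+1/j)^q/p$ for $j\le\nu+1$. If $c_1$ is small enough, this ratio is at least $1$ for $j\le\nu$. For $j\ge\nu$ it is $O(1)$ by \eqref{ratio}. Since $\nu^2\ll q$, it is at most $1/2$ once $j-\nu$ exceeds a suitable constant. Consequently
\[
\pi_p(\nu-1),\ \pi_p(\nu)\gg\frac1\nu,\qquad\pi_p(\nu+1)\gg\frac1{\nu M}\Big(1+\frac1{\nu+1}\Big)^q .
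\]
There are $\gg M/q$ such primes, so their total contribution is at most
\[
\exp\Big\{-\frac c{q\nu^2}\Big(1+\frac1{\nu+1}\Big)^q\Big\}\le\exp(-e^{c\sqrt q})\le\lambda^{-2}.\qedhere
\]
\end{proof}

\subsection{Localized averages}
We must bound exceptional events without losing the factors that come from fixing $X$ and $C$. For this purpose, put
\[
\Xi=\frac{\min(V^{-1/2},\eta)}{\sqrt W},\qquad
\EE^*f=\frac1\Xi\,\EE\big[f\,e^{-|X|/2-|C|}\one_{X\le0}\big],\qquad\PP^*(\cE)=\EE^*\one_\cE .
\]
Call $h=\prod_{p\le P}h_p(\nu_p)$ \emph{admissible} if each $h_p$ is bounded and nonnegative, and if $\frac13\le h_p\le3$ for all core primes with at most one exception.

\begin{lem}\label{lem:star}
If $h$ is admissible and $1\le m\le4q$, then
\[
\EE^*h\ll\EE h,\qquad\EE^*\big[h\,(\sigma(n_2)^m-1)\big]\ll e^{-q^3}\EE h .
\]
\end{lem}

\begin{proof}
Weighting by $h/\EE h$ gives a new product measure, for which $\pi_p(0)\pi_p(1)\gg\lambda/p$ at all core primes but one. So \eqref{decay} holds for this measure too. By \eqref{intS} and Esseen's inequality, uniformly for real $a$,
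\[
\EE\big[he^{-|X_1-a|/2-|C|}\big]\ll\frac{\EE h}{\sqrt{VW}},\qquad\EE\big[he^{-|C|}\big]\ll\frac{\EE h}{\sqrt W}.
\]
Since $\prod_{p>P}(1-p^{-\alpha})\ll\eta\log P$, \eqref{sieve-up} gives
\begin{equation}\label{n2}
\PP(n_2=1)\ll\eta\log P,\qquad\PP(n_2>1,\ a\le\log n_2\le a+1)\ll\eta .
\end{equation}
We may either condition on $n_2$ and use the first bound above, or use that bound for $n_2=1$ only and sum over $n_2>1$ by \eqref{n2}. As $\log P\le\sqrt V$, we obtain
\[
\EE\big[he^{-|X-a|/2-|C|}\big]\ll\frac{\EE h}{\sqrt W}\min\Big(\frac1{\sqrt V},\ \frac{\eta\log P}{\sqrt V}+\eta\Big)\ll\Xi\,\EE h .
\]
Taking $a=0$ proves the first claim. For the second, expand $\sigma(n_2)^m-1=\sum_{b\mid n_2,\,b>1}g_m(b)$. If $P^-(b)>P$, the event $b\mid n_2$ has probability $b^{-\alpha}$, and given this event $n_2/b$ has the law of $n_2$. Apply the last display with $a=-\log b$, and sum over $b$ by \eqref{gm}.
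\end{proof}

Suppose that $f$ is real and additive, that $|f(p^\nu)|\le K$ for all $p^\nu$, and that $\sum_{p\le P}\EE f(p^{\nu_p})^2\le K^2$. Then $h=e^{\pm f(n_1)/K}$ is admissible, and $\EE h\le e^{1\pm\EE f(n_1)/K}$. Hence
\begin{equation}\label{bern}
\PP^*\big(|f(n_1)-\EE f(n_1)|>sK\big)\ll e^{-s}\qquad(s\ge0).
\end{equation}

\subsection{The distribution of the divisors}
Define
\[
\Phi=\frac{D\,N(n)}{Y^\beta\sigma(n_1)} .
\]
By the last equation in \eqref{saddle}, $N(n)\ge r$ if and only if $\Phi e^C\ge1$.

\begin{lem}\label{lem:Phi}
We have $\EE^*\Phi^{4q}\le e^{O(q\log q)}$. There are events $\cE_1$ and $\cE_2$, with $\PP^*(\cE_1)\ll e^{-q^2}$ and $\PP^*(\cE_2)\ll e^{-cq^{0.3}}$, such that the following hold when $n\le x$. Outside $\cE_1$, we have $\Phi\le1+O(q^{-2})$. Outside $\cE_1\cup\cE_2$, if also $|X|\le q^{0.3}$, we have
\begin{equation}\label{Phi}
\Phi=\exp\Big\{-\frac18\Big(\frac{X_2}{\sqrt V}+O(q^{-0.7})\Big)^2\Big\}+O(q^{-3/2}).
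\end{equation}
\end{lem}

\begin{proof}
Write $\rho=\rho_{n_1}$ and $Q=\sup_u\rho([u,u+1])$. For each $b\mid n_2$, we count the $d\mid n_1$ with $bd\in I_n$. These satisfy $d^\beta=(1+O(\beta))(Y_n/b)^\beta$. Hence
\begin{equation}\label{Phi-rho}
\Phi=(1+O(\beta))(Y_n/Y)^\beta D\rho(\log I_n)+O\big((\sigma(n_2)-1)DQ\big).
\end{equation}
In particular, $\Phi\ll\sigma(n_2)D\int_{-1}^1|\widehat\rho(t)|\,dt$ for $n\le x$.

The measure $\rho$ is the convolution of the $\rho_{p^\nu}$ with $p^\nu$ exactly dividing $n_1$. For core primes, $p^\beta\asymp1$. Therefore
\[
|\widehat\rho(t)|\le h_t:=\prod_{p\text{ core},\ \nu_p=1}\big(1-c\|t\log p\|^2\big).
\]
The function $h_t$ is admissible for small $c$, and $\EE h_t\le e^{-c\lambda S(t)}$ by \eqref{core}. Since $|\widehat\rho|\le1$, Lemma \ref{lem:star} gives
\begin{equation}\label{rhohat}
\EE^*\big[\sigma(n_2)^m|\widehat\rho(t)|^m\big]\ll e^{-c\lambda S(t)}\qquad(1\le m\le4q,\ |t|\le q^3).
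\end{equation}
Take $m=4q$. Minkowski's inequality and \eqref{intS} show that $(\EE^*\Phi^m)^{1/m}\ll D\kappa\sqrt{m/\lambda}\ll\sqrt q$. This is the first claim.

Put $t_0=\lambda^{1/10}/\sqrt V$. Let $\cE_1$ be the event that at least one of the following fails:
\begin{enumerate}
\item[(i)] $p^{\nu_p}\le P$ for all $p\le P$;
\item[(ii)] $|v(n_1)-V|\le\lambda^{-1/4}V$;
\item[(iii)] $\int_{t_0<|t|\le q^3}|\widehat\rho(t)|\,dt\le q^{-3}/\sqrt V$;
\item[(iv)] $\sigma(n_2)\le1+q^{-3}$.
\end{enumerate}
We have $\pi_p(\nu)\le(\nu+1)^qp^{-\nu}$ and $\log P\gg q^6$, so
\[
\sum_{p\le P}\ \sum_{\nu:\,p^\nu>P}\pi_p(\nu)(\nu\log p)^2\ll P^{-1/4}.
\]
By Lemma \ref{lem:star}, applied to each $p$ separately, (i) fails with $\PP^*$-measure $O(P^{-1/4})$. The same sum shows that redefining $v$ to be $0$ at prime powers exceeding $P$ changes its mean negligibly. By Lemma \ref{lem:means}(b), we may apply \eqref{bern} to this modified function with $K\asymp\lambda^{1/2}\kappa^{-2}\asymp\lambda^{-1/2}V$. This deals with (ii). For (iii), use Markov's inequality, \eqref{rhohat} and \eqref{intS}, noting that $\lambda S(t_0)\gg\lambda^{1/5}$. For (iv), use Lemma \ref{lem:star} with $h=m=1$. Altogether, $\PP^*(\cE_1)\ll e^{-q^2}$.

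Assume (i)--(iv). Each convolution factor of $\rho$ is supported in $[0,\log P]$, and $t_0\log P\ll q^5\lambda^{-2/5}$. So for $|t|\le t_0$,
\begin{align*}
\int e^{itu}\,d\rho(u)&=\exp\big\{itB(n_1)-\tfrac12t^2v(n_1)+O(|t|^3V\log P)\big\}\\
&=e^{itB(n_1)-t^2V/2}\big(1+O(\lambda^{-1/20})\big).
\end{align*}
Now apply \eqref{selberg} with $T=q^3$, Fourier inversion and (iii). For any interval $I$ with endpoints $u$ and $u+\log2$, we get
\[
D\rho(I)=e^{-(u-B(n_1))^2/2V}+O(q^{-3}).
\]
In particular $DQ\ll1$. By \eqref{Phi-rho} and (iv),
\begin{equation}\label{Phi2}
\Phi=(Y_n/Y)^\beta\exp\Big\{-\frac{(\log Y_n-B(n_1))^2}{2V}\Big\}+O(q^{-2}).
\end{equation}
Thus $\Phi\le1+O(q^{-2})$.

Finally, let $f(n)=\frac12\log n-B(n)$. This function vanishes when $\beta=0$, and its derivative in $\beta$ is $v(n)$. Hence $0\le f(p^\nu)\le\beta(\nu\log p)^2$. We modify $f$ as we did $v$, and apply \eqref{bern} with $K\asymp\sqrt V/q$. It follows that the event $\cE_2$ on which $|f(n_1)-\EE f(n_1)|>q^{-0.7}\sqrt V$ has $\PP^*(\cE_2)\ll e^{-cq^{0.3}}$. Outside $\cE_2$, the equation $\av B=L$ and Lemma \ref{lem:means}(a) give
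\[
B(n_1)=L+\tfrac12X_1+O(q^{-0.7}\sqrt V).
\]
If $|X|\le q^{0.3}$, then $\log Y_n=L+O(q^{0.3})$ and $X_1=-X_2+O(q^{0.3})$. So \eqref{Phi} follows from \eqref{Phi2}.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}\label{sec:thm2}

\begin{proof}[Proof of Theorem \ref{thm2}]
The existence of the saddle point and the sizes of $V$ and $W$ are in Lemma \ref{lem:exist}. Put $\ell=\sqrt{V/q}$. The estimate $\cI\asymp\min(1,\eta\ell)$ is immediate from the definition of $\cI$. By the definition of our probability measure,
\[
H=x^\alpha Z_P\Big(\frac{Y^\beta}{rD}\Big)^q\,\Sigma,\qquad
\Sigma=\EE\big[e^{\alpha X}\one_{X\le0}\,e^{-qC}\one_{\Phi e^C\ge1}\big].
\]
As $Z_P\sim Z$, we must show that $\Sigma\sim\cI/(4\pi q\sqrt{VW})$. This quantity is $\gg\Xi q^{-3/2}$, so we may discard any contribution which is $o(\Xi q^{-3/2})$.

Considering the two signs of $C$ separately, we see that
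\[
e^{-qC}\one_{\Phi e^C\ge1}\le(1+\Phi^{2q})e^{-|C|}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:Phi}, the event $\cE_1$ contributes $O(\Xi e^{-q^2/3})$ to $\Sigma$. Outside $\cE_1$ we have $\Phi\le1+O(q^{-2})$, and the integrand is $\ll\Phi^{q-1}e^{-|X|-|C|}$. Since $\EE^*1\ll1$, we may therefore discard $\cE_2$ and the event $|X|>q^{0.3}$. We may also discard the event $|X_2|>q^{-0.4}\sqrt V$, because there \eqref{Phi} gives $\Phi^{q-1}\le e^{-cq^{0.2}}$.

On what remains, $\log\Phi=-X_2^2/(8V)+O(q^{-1.1})$. Hence, up to negligible errors, $\Sigma$ lies between two expressions of the form
\[
\Sigma_\delta=\EE\Big[\one_{|X_2|\le q^{-0.4}\sqrt V}\;e^{\alpha X}\one_{X\le0}\;e^{-qC}\one_{C\ge X_2^2/(8V)+\delta}\Big],\qquad|\delta|\ll q^{-1.1}.
\]
Here we have restored $\cE_1$, $\cE_2$ and the event $|X|>q^{0.3}$. This is permissible because the new integrand is $\ll e^{-|X|-|C|}$. Condition on $n_2$, and apply Lemma \ref{lem:LLT} with $a=-X_2$ and $b=X_2^2/(8V)+\delta$. With $G(u)=e^{-u^2/(8\ell^2)}$, we obtain
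\[
\Sigma_\delta\sim\frac1{4\pi q\sqrt{VW}}\,\EE\big[G(X_2)\one_{|X_2|\le q^{-0.4}\sqrt V}\big].
\]

It remains to show that the last expectation is $\sim\cI$. By \eqref{n2}, $\log n_2$ lies in any given interval of length $\ell$ with probability $\ll\min(1,\eta\ell)\asymp\cI$. This has two consequences. First, we may drop the restriction on $X_2$ at a cost of $o(\cI)$. Second, the function $a\mapsto\EE G(\log n_2-a)$ has derivative $O(\cI/\ell)$.

By Lemma \ref{lem:means}(a) and $\av\log=\log x$, the difference $X_2-(\log n_2-1/\eta)$ is a constant of size $O(\log P)=o(\ell)$. Let $n_0$ be an independent random integer composed of primes up to $P$, with probabilities proportional to $n_0^{-\alpha}$. Then $\EE\log n_0\ll\log P$, and $n_0n_2$ takes the value $k$ with probability $k^{-\alpha}/\zeta(\alpha)$. Therefore
\[
\EE G(X_2)=\frac1{\zeta(\alpha)}\sum_{k\ge1}\frac{G(\log k-1/\eta)}{k^\alpha}+o(\cI).
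\]
The summand has total variation $O(1)$ as a function of real $k\ge1$, so the sum is
\[
\int_0^\infty e^{-\eta u}G(u-1/\eta)\,du+O(1)=\frac\cI\eta+O(1).
\]
Since $\zeta(\alpha)\sim1/\eta$ and $\cI/\eta\to\infty$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemmas \ref{lem:means} and \ref{lem:exist}, we have $\eta\log x\ll\lambda$, $q\beta L\ll\lambda$ and $\lambda^{-1/2}\ll\cI/(\eta\sqrt V)\ll1$. So Theorem \ref{thm2} gives
\begin{equation}\label{crude}
H=\frac{x\,e^{O(\lambda)}}{\sqrt{\log r}}\cdot\frac{Z(\alpha,\beta,q)}{\zeta(\alpha)}\Big(\frac{Y^\beta}{rD}\Big)^q .
\end{equation}
We also have $\lambda J\asymp\theta\log L$ and $J\asymp\log(2+L/(\lambda q))$. If $\lambda\le\sqrt L$, these imply that $\lambda\asymp\theta$. If $\lambda>\sqrt L$, they imply that $\log\lambda=\log\theta+O(\log\log L)$. In either case, $q\sim\log\theta/\log2$.

(a) By Lemma \ref{lem:means}(c), $\log(Z/\zeta(\alpha))\ll\lambda(J+\log q)\ll\log q\log r$. Also $\log D\ll\log L=o(\log r)$. Hence \eqref{crude} gives $\log(x/H)\sim q\log r$.

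(b) Here $\lambda\ll\theta\log L\le\sqrt L/\log L$, so $\lambda\asymp\theta$. Since $\log\sigma(n)$ is convex in $\beta$, the function $q\log\sigma(n)$ is convex in the variables $(q\beta,q)$, and so is $\log Z$. With $\alpha$ and $D$ held fixed, the last two equations in \eqref{saddle} thus say that $(\beta,q)$ minimizes $Z\cdot(Y^\beta/rD)^q$. For an upper bound in \eqref{crude}, we may therefore replace $(\beta,q)$ by $(\beta',q')$, where
\[
2^{q'}=\lambda':=\frac{1+\theta}{\log2},\qquad\beta'=\frac{\lambda'}{q'L}.
\]
Lemma \ref{lem:means}(c) applies at the new point, with $\kappa\ge\lambda'/(2L)$. Since $D\asymp L/\sqrt\theta$, we get
\[
H\le\frac{x\,e^{O(\theta)}}{\sqrt{\log L}}\Big(\frac L{\lambda'}\Big)^{\lambda'-1}(rL)^{-q'}
=\frac{xL^{E(\theta)-1}}{\sqrt{\log L}}\,e^{-\lambda'\log\lambda'+O(\theta)}.
\]
The last factor tends to $0$, which proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

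Put
\[
R(u,\beta)=Y^\beta\prod_{p\le u}(1+p^{-\beta}),\qquad b(u,\beta)=\sum_{p\le u}\frac{\log p}{1+p^\beta}.
\]
The minimum of $R(u,\beta)$ over $\beta\ge0$ occurs at $\beta=0$ if $b(u,0)\le L$, and at the solution of $b(u,\beta)=L$ otherwise. If $L\le u\le L^{O(1)}$ and $b(u,\beta)\asymp L$, then Chebyshev's estimates give
\begin{equation}\label{beta}
\beta\le1-c,\qquad u^{1-\beta}\asymp L .
\end{equation}
For $u=L^{2/\eps}$ the minimizer is $\beta=1-\eps/2+o(1)$, so $z\le L^{2/\eps}$. Also $2^{\pi(z)}\ge r$, so $z\ge(2-o(1))L$. Fix a small $\delta>0$.

\emph{Lower bound.} Let $u=(1+\delta)z$ and $a=\prod_{p\le u}p$. Choose $\beta>0$ with $b(u,\beta)=L-L^{2/3}$. Since $R(z,\beta)\ge r$, \eqref{beta} gives
\[
\log R(u,\beta)\ge\log r+c\delta L/\log L .
\]
The measure $\rho_a$ has mean $L-L^{2/3}$ and variance at most $L\log u$. By Chebyshev's inequality, at least half of its mass lies within $\frac12L^{2/3}$ of the mean. Hence some interval $(U,1.2U]$ with $Ye^{-2L^{2/3}}\le U\le Y/100$ contains at least $R(u,\beta)e^{-O(L^{2/3})}\ge r$ divisors of $a$.

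The integer $a'=a\lceil Y/U\rceil$ thus has at least $r$ divisors in $(Y,3Y/2]$, and $\log a'=(1+\delta+o(1))z$. Every multiple of $a'$ in $(3x/4,x]$ is counted by $H$. If $x\ge e^{(1+\eps)z}$ and $\delta<\eps$, we conclude that $H\ge xe^{-(1+\delta+o(1))z}$.

\emph{Upper bound.} Let $u=(1-\delta)z$, and let $\beta$ minimize $R(u,\beta)$. Then $R(u,\beta)<r$ and \eqref{beta} holds. Put $t=z^{1-\delta}$ and $k=\pi((1-2\delta)z)$. The number of $n\le x$ with at least $k$ prime factors in $(t,2Y]$, counted with multiplicity, is at most
\[
x\Big(\frac t2\Big)^{-k}\prod_{t<p\le2Y}\Big(1-\frac t{2p}\Big)^{-1}\le xe^{-(1-3\delta+o(1))z}.
\]
We show that every other $n\le x$ has $N(n)<r$. Let $n'$ be the least common multiple of the divisors $d\le2Y$ of $n$, so that $N(n)\le(2Y)^\beta\sigma(n')$. We use the inequality
\[
\sigma(p^j)/\sigma(p^{j-1})\le1+\min\big(p^{-\beta}/j,\ p^{-j\beta}\big).
\]
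All exponents in $n'$ are $O(L)$. So by \eqref{beta}, the primes $p\le t$ contribute $O(t^{1-\beta}\log L)=o(L/\log L)$ to $\log\sigma(n')$. The other primes contribute at most the sum of $\log(1+m^{-\beta})$ over the $k$ smallest prime powers $m$. These $m$ do not exceed $(1-2\delta)z$, and the proper prime powers among them contribute $O(z^{(1-\beta)/2}\log z)=o(L/\log L)$. Therefore
\begin{align*}
\log N(n)&\le\log R((1-2\delta)z,\beta)+o(L/\log L)\\
&\le\log R(u,\beta)-(c\delta+o(1))L/\log L<\log r .
\end{align*}
As $\delta$ is arbitrary, the theorem follows. \qed

\end{document}
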